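\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Lio}{\mathscr L}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[A Short Proof of Analytic Rigidity]
{Mahler's Problem on Liouville Numbers:
A Short Proof of Analytic Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahler's 1984 question on entire functions that preserve the Liouville
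numbers was recently settled by Marques. He showed that, for a
nonrational real-analytic function $f$, each interval of the domain
contains a Cantor set of Liouville numbers whose images have
irrationality exponent at most $100$. We give a short, self-contained
proof of the full theorem, with $12$ in place of $100$. In place of a
counting theorem for rational points near the graph of $f$, it uses one
nonzero determinant and the pigeonhole principle, applied to a bounded
number of consecutive fractions with the same denominator.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Lio$ be the set of \emph{Liouville numbers}, that is, of real
$\xi$ for which the inequality
\[
0<\abs{\xi-\frac pq}<q^{-A}
\]
has infinitely many solutions in integers $p$ and $q\geq2$, however large
$A$ may be. Maillet \cite{Maillet1906} proved that $\Lio$ is stable under
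the nonconstant elements of $\Q(x)$, and Mahler \cite{Mahler1984} asked
whether it can be stable under a transcendental entire function. In
September 2026, Marques \cite{MarquesI} showed that it cannot.

His answer rests on a local theorem about the \emph{irrationality
exponent} $\mu(y)$, the supremum of those $\lambda>0$ for which
$0<|y-a/b|<b^{-\lambda}$ has infinitely many solutions
$(a,b)\in\Z\times\Z_{>0}$. The purpose of this note is to give a simpler
proof of that theorem.

\begin{theorem}\label{thm:local}
Let $f$ be a real-analytic function on an open interval $U\subseteq\R$
that does not coincide on $U$ with a rational function in $\R(x)$ having
no pole there. For each nonempty open interval $V\subseteq U$ there are a
Cantor set $K\subseteq V\cap\Lio$ and an integer $b_0\geq2$ such that
\begin{equation}\label{eq:main}
\abs{f(\xi)-\frac ab}>b^{-12}
\qquad(\xi\in K,\ a,b\in\Z,\ b\geq b_0).
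\end{equation}
In particular, $\mu(f(\xi))\leq12$ for all $\xi\in K$.
\end{theorem}

With $100$ in place of $12$, this is \cite[Theorem~1.1]{MarquesI}. We use
$12$ because it keeps the arithmetic simple. Remark~\ref{rem:exponent}
lists the changes that give any exponent greater than $6$. As in
\cite{MarquesI}, the theorem has two immediate consequences.

\begin{corollary}[Marques]\label{cor:rigidity}
A real-analytic function on an open interval $U$ that sends $\Lio\cap U$
into $\Lio$ is a real rational function with no pole in $U$.
\end{corollary}

\begin{theorem}[Marques]\label{thm:mahler}
An entire function that sends $\Lio$ into $\Lio$ is a polynomial with
real coefficients.
\end{theorem}

Earlier results went mostly in the opposite direction. There are
transcendental entire functions that send prescribed uncountable classes
of Liouville numbers into $\Lio$
\cite{MarquesMoreira2015,MarquesSchleischitz2016}, and rigidity fails
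when analyticity is weakened to finite or infinite smoothness
\cite{LelisMoreiraSilva2026,MarquesSmooth2026}. The real rational
functions that preserve $\Lio$ are classified in \cite{MarquesII}. To our
knowledge, \cite{MarquesI} contains the only previous proof of the local
theorem.

\medskip
\noindent
\textit{The pigeonhole mechanism.}
The central task is to find a fraction $p/q$ such that $f(p/q)$ has no
very good approximation $a/b$ with $b$ between a fixed cutoff and a
prescribed power of $q$. Marques bounds the number of fractions with
$Q\leq q<2Q$ that fail this test. He shows that certain determinants
vanish, extracts an auxiliary curve on each of many short cells, and
counts the fractions on it by uniform sublevel estimates and Farey
spacing. A separate count handles small $b$, and an induction with seven
invariants assembles the Cantor set.

We fix one denominator $q$ and look only at a bounded number of
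consecutive fractions $p/q$ next to a typical point $z$. Their mutual
distances all have order $1/q$, so the determinant has an asymptotic
formula, and it is \emph{not} zero. It follows that fewer than $2n$ of
these fractions can fail with $b$ in the range
$q^{2n}\leq b^9<q^{2n+2}$, for each $n\geq1$. None fails with a smaller
$b$, because $z$ is typical. Since $1+3+\dots+(2N-1)=N^2$, one of
$N^2+1$ consecutive fractions survives the first $N$ ranges. Very close
to the survivor we find a new typical point, and we repeat. Auxiliary
curves, sublevel estimates and counts of Farey fractions are not needed.
The only condition carried through the induction is that each interval
meet one fixed set.

Several ideas are taken from \cite{MarquesI}: the functions $x^i$ and
$x^if(x)$ and their Wronskians, the choice of a degree proportional to
$\log b/\log q$, and the nesting of intervals around ``safe'' fractions,
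each interval being long compared with the set still to be avoided. The
determinant method goes back to Bombieri and Pila
\cite{BombieriPila1989}. Divided differences and determinants are
standard tools for spacing integer and rational points near a curve
\cite{SwinnertonDyer1974,HuxleySargos1995,FilasetaTrifonov1996,
Huxley1994,Huxley2004}, and Lemma~\ref{lem:determinant} is an estimate of
this familiar kind. For rational $f$, a nonzero interpolation determinant
is also compared with a Vandermonde product in \cite[Section~4]{MarquesII}.
Our contribution is the reduction to boundedly many fractions near a
typical point, together with the shorter construction that it permits.
No result of these papers is assumed below.

\section{Typical points}\label{sec:typical}

\noindent
\textbf{Notation and conventions.}
The letters $a,p$ stand for integers, and $b,q,A,H,L,T$ for positive
integers. No fraction is assumed to be in lowest terms. The Lebesgue
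measure of $E$ is written $|E|$. Constants implied by $O$, $\ll$ and
$\asymp$ never depend on $q$, on $T$, or on the fractions under
consideration.

Let $f$, $U$ and $V$ be as in Theorem~\ref{thm:local}. As $f$ is analytic
and nonconstant, we can fix a nonempty bounded open interval
$I\subseteq V$ and a number $M\geq1$ with
\begin{equation}\label{eq:derivative}
M^{-1}\leq|f'(x)|\leq M\qquad(x\in I).
\end{equation}
For $n\geq1$, define a curve in $\R^{2n}$ and its Wronskian by
\begin{align*}
\Phi_n(x)&:=\bigl(1,x,\dots,x^{n-1},\,f(x),xf(x),\dots,x^{n-1}f(x)\bigr),\\
W_n(x)&:=\det\bigl(\Phi_n(x),\Phi_n'(x),\dots,\Phi_n^{(2n-1)}(x)\bigr).
\end{align*}
Nonrationality enters through the classical Wronskian criterion. We
include its short proof, following Bostan and Dumas
\cite{BostanDumas2010}.

\begin{lemma}[Wronskians]\label{lem:wronskian}
Each $W_n$ has at most countably many zeros in $U$.
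\end{lemma}

\begin{proof}
A nontrivial linear relation among the coordinates of $\Phi_n$ would read
$Qf=P$ with $P,Q\in\R[x]$ and $Q\neq0$. After common factors are
cancelled, $Q$ has no zero in $U$, since such a zero would also be a zero
of $P$. This contradicts the hypothesis on $f$.

The coordinates are therefore linearly independent, and so are their
Taylor series in $t=x-u$ at a point $u\in U$. By Gaussian elimination,
their span has a basis $g_j=t^{m_j}+(\text{higher terms})$ with
$m_0<\dots<m_{2n-1}$. As $t\to0$,
\[
t^{k-m_j}g_j^{(k)}\longrightarrow m_j(m_j-1)\cdots(m_j-k+1),
\]
which is a monic polynomial of degree $k$ in $m_j$. The determinant of
these limits, for $0\leq j,k<2n$, is thus the Vandermonde product
$\prod_{i<j}(m_j-m_i)\neq0$. Hence $\det(g_j^{(k)})$, a constant multiple
of $W_n$, is not identically zero. Being analytic, $W_n$ has isolated
zeros.
\end{proof}

For $\lambda>2$, put
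\[
E_\lambda(T):=\bigl\{x\in I:\ |f(x)-a/b|\leq2b^{-\lambda}
\text{ for some $a$ and some $b\geq T$}\bigr\}.
\]
The set $f(I)$ is bounded, so only $O(b)$ numerators occur for each $b$.
By \eqref{eq:derivative}, each contributes an interval of length at most
$4Mb^{-\lambda}$. Therefore
\begin{equation}\label{eq:tail}
|E_\lambda(T)|\ll\sum_{b\geq T}b^{1-\lambda}\ll T^{2-\lambda}.
\end{equation}

Call $z\in I$ \emph{typical} if $W_n(z)\neq0$ for all $n\geq1$ and
$z\notin E_3(H)$ for all sufficiently large $H$. The sets $E_3(H)$
decrease with $H$, so Lemma~\ref{lem:wronskian} and \eqref{eq:tail} show
that \emph{almost every point of $I$ is typical}.

\section{Consecutive fractions near a typical point}
\label{sec:fractions}

\subsection{A nonzero determinant}

The values of $f$ at $2n$ nearby fractions cannot all be close to
rational numbers of small denominator.

\begin{lemma}[Product of denominators]\label{lem:determinant}
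Fix a typical point $z$ and integers $n,L\geq1$. For all sufficiently
large $q$, the following holds. If $x_0,\dots,x_{2n-1}$ are distinct
elements of $q^{-1}\Z$ and
\[
|x_j-z|\leq\frac Lq,
\qquad
\abs{f(x_j)-\frac{a_j}{b_j}}\leq q^{-2n}
\qquad(0\leq j<2n),
\]
then $b_0b_1\cdots b_{2n-1}\gg q^{n^2}$. The implied constant and the
threshold for $q$ depend only on $f,z,n,L$.
\end{lemma}

\begin{proof}
Write $y_j=a_j/b_j$, and let $\Delta$ be the determinant with rows
\[
v_j:=\bigl(1,x_j,\dots,x_j^{n-1},\,y_j,x_jy_j,\dots,x_j^{n-1}y_j\bigr)
=\Phi_n(x_j)+O(q^{-2n}).
\]
We take divided differences of the rows. For $0\leq j\leq k<2n$, put
\[
c_{kj}:=\prod_{0\leq i\leq k,\ i\neq j}(x_j-x_i)^{-1},
\qquad\text{so that}\quad |c_{kj}|\leq q^k\leq q^{2n-1}.
\]
For a smooth real function $g$, the sum $\sum_{j\leq k}c_{kj}g(x_j)$ is
the coefficient of $x^k$ in the Lagrange interpolant of $g$ at
$x_0,\dots,x_k$. By Rolle's theorem it equals $g^{(k)}(\eta)/k!$ for some
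$\eta$ with $|\eta-z|\leq L/q$. Applying this to each coordinate of
$\Phi_n$, we get
\begin{equation}\label{eq:rows}
\sum_{j\leq k}c_{kj}v_j=\frac{\Phi_n^{(k)}(z)}{k!}+O(q^{-1})
\qquad(0\leq k<2n).
\end{equation}
These row operations are triangular, so they multiply $\Delta$ by
$\prod_kc_{kk}$. Thus
\begin{equation}\label{eq:asymptotic}
\frac{\Delta}{\prod_{i<k}(x_k-x_i)}
=\frac{W_n(z)}{0!\,1!\cdots(2n-1)!}+O(q^{-1}).
\end{equation}
Here $W_n(z)\neq0$, and the product on the left has $n(2n-1)$ factors,
each of absolute value between $1/q$ and $2L/q$. For large $q$, it
follows that
\[
0<|\Delta|\ll q^{-n(2n-1)}.
\]

Now multiply row $j$ by $b_j$ and, for $0\leq i<n$, multiply the two
columns $(x_j^i)_j$ and $(x_j^iy_j)_j$ by $q^i$. All entries become
integers, whence
\[
1\leq b_0\cdots b_{2n-1}\,q^{n(n-1)}|\Delta|
\ll b_0\cdots b_{2n-1}\,q^{-n^2}.
\qedhere
\]
\end{proof}

\subsection{The pigeonhole step}

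We sort the denominators $b$ by size and apply
Lemma~\ref{lem:determinant} once in each range.

\begin{proposition}[A safe fraction]\label{prop:safe}
Let $z$ be typical and let $A\geq1$. There are $L$ and $H$ such that, for
every sufficiently large $q$, some $r\in I\cap q^{-1}\Z$ satisfies
$|r-z|\leq L/q$ and
\begin{equation}\label{eq:safe}
\abs{f(r)-\frac ab}>b^{-9}
\qquad(a\in\Z,\ H\leq b\leq q^A).
\end{equation}
\end{proposition}

\begin{proof}
Put $N=5A$ and $L=N^2+1$, and choose $H\geq1+ML$ with $z\notin E_3(H)$.
The \emph{candidates} are the $L$ elements of $q^{-1}\Z$ in $(z,z+L/q]$.
They lie in $I$ when $q$ is large. Say that a candidate $r$ \emph{fails
at level $n\geq0$} if there are $a$ and $b\geq H$ with
\[
\abs{f(r)-\frac ab}\leq b^{-9},
\qquad
q^{2n}\leq b^9<q^{2n+2}.
\]
A candidate that violates \eqref{eq:safe} fails at some level
$n\leq9A/2\leq N$.

No candidate fails at level $0$. Indeed, $b^9<q^2$ implies $b^4<q$, so
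\eqref{eq:derivative} would give
\[
\abs{f(z)-\frac ab}\leq b^{-9}+\frac{ML}q\leq(1+ML)b^{-4}\leq b^{-3},
\]
whereas $z\notin E_3(H)$.

Next let $1\leq n\leq N$, and suppose that $2n$ candidates fail at level
$n$, with denominators $b_0,\dots,b_{2n-1}$. The errors are at most
$b_j^{-9}\leq q^{-2n}$, and $b_j<q^{(2n+2)/9}\leq q^{4n/9}$.
Lemma~\ref{lem:determinant} then gives
\[
q^{n^2}\ll b_0\cdots b_{2n-1}<q^{8n^2/9},
\]
which is false for large $q$.

The number of levels does not depend on $q$. Hence, for large $q$, at
most $\sum_{n=1}^N(2n-1)=N^2<L$ candidates violate \eqref{eq:safe}.
\end{proof}

\section{From safe fractions to rigidity}\label{sec:rigidity}

\subsection{Returning to a typical point}

By \eqref{eq:tail}, we can fix $b_0\geq2$ with $|E_{12}(b_0)|<|I|$. The
set
\[
G:=\{z\in I\setminus E_{12}(b_0):\ z\text{ is typical}\}
\]
is then nonempty. Both $b_0$ and $G$ stay fixed throughout the
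construction.

\begin{lemma}[Inductive step]\label{lem:step}
Let $J\subseteq I$ be an open interval that meets $G$, and let $A\geq1$.
There are a fraction $p/q$ with $q>A$ and an open interval $B\subseteq J$
centered at $p/q$ such that $|B|\leq q^{-A}$ and $|B\cap G|>0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:safe} to a point $z\in J\cap G$. It gives $L$
and $H$ and, for each large $q$, a fraction $r=p/q$. Put $T=q^A$, and let
$B$ be the open interval with center $r$ and length $T^{-9}/M\leq q^{-A}$.
Both endpoints of $B$ tend to $z$ as $q\to\infty$, so $B\subseteq J$ for
large $q$. We claim that, for large $q$,
\begin{equation}\label{eq:avoid}
\abs{f(x)-\frac ab}>2b^{-12}
\qquad(x\in B,\ a\in\Z,\ b_0\leq b\leq T).
\end{equation}
For $b_0\leq b<H$, the finitely many open conditions
$\operatorname{dist}(f(x),b^{-1}\Z)>2b^{-12}$ hold at $z$, and hence on a
neighborhood of $z$ that does not depend on $q$. For the remaining $b$,
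\eqref{eq:safe} and \eqref{eq:derivative} give
\[
\abs{f(x)-\frac ab}>b^{-9}-\tfrac12T^{-9}\geq\tfrac12b^{-9}\geq2b^{-12},
\]
since $b\geq2$. This proves \eqref{eq:avoid}.

Consequently, every typical point of $B\setminus E_{12}(T)$ lies in $G$.
By \eqref{eq:tail},
\[
|B\cap G|\geq|B|-|E_{12}(T)|\geq M^{-1}T^{-9}-O(T^{-10}),
\]
and this is positive once $q$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Call a compact subinterval of $I$ \emph{admissible} if its interior meets
$G$. Given an admissible interval and $A\geq1$, apply
Lemma~\ref{lem:step} to its interior. Choose two points of $B\cap G$
other than $p/q$, and take disjoint nondegenerate compact intervals
centered at them inside $B\setminus\{p/q\}$. These two intervals are
again admissible. They have length at most $q^{-A}\leq2^{-A}$, and all
their points satisfy
\begin{equation}\label{eq:liouville}
0<\abs{x-\frac pq}<q^{-A},\qquad\text{where }q>A.
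\end{equation}

Let $K_0$ be any admissible interval. For $A=1,2,\dots$, obtain $K_A$ from
$K_{A-1}$ by replacing each of its intervals with two subintervals in
this way. Then $K:=\bigcap_AK_A$ is a Cantor set contained in $V$.

Let $\xi\in K$. For every $A$, it satisfies \eqref{eq:liouville} with some
$p/q$, so $\xi\in\Lio$. It also lies within $2^{-A}$ of $G$ for every
$A$, so it is a limit of points of $I\setminus E_{12}(b_0)$. By
continuity of $f$,
\[
\abs{f(\xi)-\frac ab}\geq2b^{-12}>b^{-12}
\qquad(a\in\Z,\ b\geq b_0),
\]
which is \eqref{eq:main}. Only finitely many pairs $(a,b)$ with $b<b_0$
satisfy $|f(\xi)-a/b|<1$, and so $\mu(f(\xi))\leq12$.
\qed

\subsection{Proof of Corollary~\ref{cor:rigidity}}

Any other real-analytic function sends some Liouville number to a number
of finite irrationality exponent, by Theorem~\ref{thm:local}. Such a
number is not in $\Lio$.
\qed

\subsection{Proof of Theorem~\ref{thm:mahler}}

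Let $F$ be such a function. It is real on the dense set $\Lio$, hence on
all of $\R$. Corollary~\ref{cor:rigidity} gives coprime real polynomials
$P,Q$ with $QF=P$ on $\R$, and therefore on $\C$. Every complex zero of
$Q$ would be a zero of $P$, so $Q$ is a nonzero constant.
\qed

\subsection{Two refinements}

The following remarks are not needed for the results above.

\begin{remark}
Lemma~\ref{lem:step} holds with every sufficiently large $q$. The
denominators in \eqref{eq:liouville} may therefore be drawn from any
prescribed infinite set, such as the primes or the powers of $10$.
\end{remark}

\begin{remark}\label{rem:exponent}
Theorem~\ref{thm:local} holds with any $\tau>6$ in place of $12$. Choose
real numbers with $2<\nu<\kappa$ and $3\kappa<\sigma<\tau$, and replace
the approximation exponents $3,9,12$ by $\nu,\sigma,\tau$. Two steps
change.

In Proposition~\ref{prop:safe}, define level $n\geq1$ by
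$q^{n-1}\leq b^\kappa<q^n$, and take $N=\lfloor\kappa A\rfloor+1$.
Failure at level $1$ gives $|f(z)-a/b|\leq(1+ML)b^{-\kappa}\leq b^{-\nu}$
if $H$ is large, which is excluded. At a level $n\geq2$ the errors are at
most $q^{-(n-1)\sigma/\kappa}=o(q^{1-2n})$, because
$(n-1)\sigma/\kappa>3n-3\geq2n-1$. Thus \eqref{eq:rows} and
\eqref{eq:asymptotic} hold with error $o(1)$, and the conclusion of
Lemma~\ref{lem:determinant} is unchanged. If $2n$ candidates failed, we
would get $q^{n^2}\ll q^{2n^2/\kappa}$, which is false for large $q$.

In Lemma~\ref{lem:step}, take $|B|=T^{-\sigma}/M$ and enlarge $H$ so that
$H^{\tau-\sigma}\geq4$. Then \eqref{eq:avoid} holds with exponent $\tau$.
Distinct numbers $a/b$ with $S\leq b<2S$ are at least $(2S)^{-2}$ apart,
so only $O(1+|B|S^2)$ of them lie within $2S^{-\tau}$ of $f(B)$. Summing
over $S=T,2T,4T,\dots$ gives
\[
|B\cap E_\tau(T)|\ll\sum_S(1+|B|S^2)S^{-\tau}
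\ll T^{-\tau}+|B|T^{2-\tau}=o(|B|).
\]
Hence $|B\cap G|>0$ for large $q$, as before.
\end{remark}

\end{document}
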